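\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Higher Operads and Operads over the Little Cubes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{defin}{\bf Definition}[section]
\newtheorem{pro}{\bf Proposition}[section]
\newtheorem{lem}{\bf Lemma}[section]
\newtheorem{conj}{\bf Conjecture}[section]
\newtheorem{cor}{\bf Corollary}[theorem]
\newcounter{remark}[section]

\newcommand{\Proof}{\noindent {\bf Proof. \ }}
\newcommand{\Q}{\hfill $\Box$\par\medskip}
\newcommand{\Remark}{\par\medskip\noindent\stepcounter{remark}{\bf Remark \thesection.\theremark\ }}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\gl}[1]{\langle #1\rangle}
\DeclareMathOperator*{\hocolim}{hocolim}

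\begin{document}

\maketitle

\begin{abstract}
A nonsymmetric operad is the same thing as a symmetric operad over the associative operad. Batanin's $n$-operads are meant to do for $n$-fold loop spaces what nonsymmetric operads do for $1$-fold loop spaces.

His theorem that cofibrant contractible $n$-operads symmetrise to $E_n$-operads was announced in 2003. He later proved it for pruned $n$-operads and left the original case as a conjecture.

We prove this conjecture and extend it to globular operads with nontrivial lower cells. We then remove the contractibility hypothesis: for every $n$, locally constant $n$-operads, pruned or not, have the same homotopy theory as symmetric operads over $E_n$. A version of this equivalence holds with coefficients in any symmetric monoidal $\infty$-category.
\end{abstract}

\section{Introduction.}

\subsection{Contractible operads and loop spaces.}

Contractible nonsymmetric operads recognise $1$-fold loop spaces \cite{St}, contractible braided operads recognise $2$-fold loop spaces \cite{F}, and contractible symmetric operads recognise infinite loop spaces \cite{May}. For other $n$ one uses the {\it $E_n$-operads}, those weakly equivalent to the little $n$-cube operad. They are far from contractible.

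In \cite{Ba03} Batanin proposed to restore contractibility by using operads whose arities are trees of height $n$. These come in three sizes:
$$\{\mbox{pruned $n$-operads}\}\subset\{\mbox{$n$-operads}\}\subset\{\mbox{globular operads}\}.$$
Here ``$n$-operad'' is short for ``$(n-1)$-terminal $n$-operad''. The two inclusions have left adjoints $L$ and $\lambda$, and an $n$-operad $A$ has a symmetrisation $\Sym(A)$ with the same algebras.

There are three universal operads in categories: a globular operad $\mathcal H^n$, an $n$-operad $\mathbf H^n$, and the symmetric operad $\mathbf h^n=\Sym(\mathbf H^n)$. The main theorem of \cite{Ba03} asserts that each of their nerves governs $E_n$-spaces. Its proof rests on the claim that the nerve $N\mathbf h^n$ is an $E_n$-operad. The later paper \cite{Ba07} establishes the pruned analogue.

\begin{theorem}[Batanin \cite{Ba07}]
The symmetrisation of a cofibrant contractible pruned $n$-operad is an $E_n$-operad.
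\end{theorem}

The same paper records that the claim about $\mathbf h^n$ is unproved, and reduces it to the following statement.

\begin{conj}[Batanin {\cite[Conjecture 3.1]{Ba07}}]\label{conj}
The operad $N(L\mathbf H^n)$ is contractible.
\end{conj}

The study of $\lambda$ was postponed in \cite[Section 2]{Ba08}. Barwick \cite{Bar} has since built a theory of $\infty$-operads indexed by the same trees, and has shown that the algebras of its terminal object are the $E_n$-algebras. This is an $\infty$-categorical counterpart of the claim about $\mathbf h^n$. We know of no comparison of his model with strict $n$-operads from which the conjecture would follow.

\subsection{Locally constant operads.}

All these statements concern a single homotopy type, that of the terminal operad. To treat other operads, Batanin \cite{Ba10} introduced {\it locally constant} pruned $n$-operads, in which bijective maps of arities act by weak equivalences. For $n=1,2,\infty$ he identified their homotopy category with that of nonsymmetric, braided and symmetric operads respectively. Batanin and White \cite{BW} constructed semimodel categories of locally constant operads. They compared them with symmetric operads when the coefficients are truncated and $n$ is large. These results do not describe the locally constant $n$-operads in spaces for $2<n<\infty$.

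\subsection{Results and methods.}

We fix $1\le n<\infty$ and prove two main theorems.

\begin{theorem}\label{mainA}
Conjecture \ref{conj} is true, and $N\mathbf h^n$ is an $E_n$-operad. More generally, $\Sym(\lambda A)$ is an $E_n$-operad for every cofibrant contractible globular operad $A$.
\end{theorem}

\begin{theorem}\label{mainB}
Derived symmetrisation is an equivalence from the homotopy theory of locally constant $n$-operads to the homotopy theory of symmetric operads over $E_n$. The same holds for locally constant pruned $n$-operads. The inverse sends $P\to E_n$ to its system of homotopy fibres.
\end{theorem}

Theorem \ref{mainA} is the case of the identity of $E_n$, extended to globular operads. Local constancy in Theorem \ref{mainB} is necessary as well as sufficient: no other $n$-operad is recovered from the homotopy fibres of its symmetrisation. Section \ref{coeff} extends Theorem \ref{mainB} to arbitrary coefficients. Globular operads are treated in spaces only.

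Our proof of the conjecture does not analyse the category $L\mathbf H^n$. An operad $A$ is the endomorphism operad of its free right module. It is easy to replace a {\it module} by an equivalent pruned one, and the endomorphism operad of a pruned module is strictly pruned. When this is done over $LA$, the unit $A\to LA$ becomes a retract of a weak equivalence. The same argument applies to $\lambda$. It combines the familiar Yoneda method of rectification with the transfer of structure through the endomorphism operad of a map, as in \cite{BM}.

Theorem \ref{mainB} also needs a homotopy colimit formula for the symmetrisation of a pruned operad. The underived formula is Batanin's, and Batanin and White \cite{BW} use it, as a Beck--Chevalley property, to compare derived functors. We give a direct proof of the derived formula.

\section{Higher operads.}

A {\it space} is a simplicial set, and ``contractible'' means weakly contractible. The {\it homotopy theory} of a category with weak equivalences is its $\infty$-categorical localisation. Nullary and unary operations are allowed throughout.

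\subsection{Trees and globular operads.}

We recall what we need from \cite{Ba98,BS,Ba03}. A {\it tree of height $k$} is a chain of order preserving maps of finite, possibly empty, ordinals
$$[t_k]\to\dots\to[t_1]\to[1].$$
Unless we say otherwise, trees have height $n$. The set $|T|=[t_n]$ is the set of {\it tips} of $T$. A morphism in the category $\Omega_n$ of trees is a map of chains which preserves the order on each fibre of each map in the chain. The terminal tree is denoted $U$. The {\it fibre} $T_i$ of $\sigma:T\to S$ over $i\in|S|$ is the levelwise preimage of the path from $i$ to the root.

Let $D$ be the free strict $n$-category monad on $n$-globular spaces. The $k$-cells of $D1$ are the trees of height $k$, and each tree $S$ has a pasting scheme $S^\star$. A {\it collection} is a globular space $X$ over $D1$. Its fibre over a tree $T$ of any height is written $X_T$. Collections form a monoidal category under $X\circ Y=X\times_{D1}DY$, and a {\it globular operad} is a monoid in it. The functor $-\circ Y$ preserves colimits.

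The $n$-cells of $DD1$ are the morphisms $\sigma:T\to S$ of $\Omega_n$. Such a morphism is a labelling of the cells of $S^\star$ by trees which paste to $T$. The $n$-cells of $S^\star$ are the tips $i$ of $S$, and the label of $i$ is $T_i$. Therefore
\begin{equation}\label{comp}
(X\circ Y)_T=\coprod_{\sigma:T\to S}X_S\times Y(\sigma),
\end{equation}
where $Y(\sigma)$ is the space of maps $S^\star\to Y$ which lift the labelling $\sigma$.

A map of collections is a {\it weak equivalence} or a {\it fibration} if it is one in every arity of height $n$. We call it {\it special} if it is an isomorphism in every arity of smaller height. If $Y\to Y'$ is special, then
\begin{equation}\label{base}
Y(\sigma)=Y'(\sigma)\times_{\prod_iY'_{T_i}}\prod_{i\in|S|}Y_{T_i}.
\end{equation}
A collection $Y$ is {\it $(n-1)$-terminal} if $Y\to 1$ is special. In that case $Y(\sigma)=\prod_iY_{T_i}$. An {\it $n$-operad} is an $(n-1)$-terminal globular operad. It consists of spaces $A_T$, a unit $e\in A_U$, and associative and unital multiplications
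$$m_\sigma:A_S\times\prod_{i\in|S|}A_{T_i}\longrightarrow A_T\qquad(\sigma:T\to S).$$

For a globular operad $A$, let $\bar A$ be the coskeleton of its $(n-1)$-truncation. It agrees with $A$ below height $n$ and has exactly one $n$-cell of each arity for each possible source and target. It is a globular operad, and $A\to\bar A$ is a special map of operads.

\begin{defin}
A globular operad $A$ is {\it weakly terminal} if, for every $\sigma$, the space $\bar A(\sigma)$ is contractible and $A(\sigma)\to\prod_iA_{T_i}$ is a weak equivalence. It is {\it contractible} if, in addition, all $A_T$ are contractible.
\end{defin}

Every $n$-operad is weakly terminal. A globular operad is contractible if, in every arity of every height, its map to the space of possible sources and targets is a trivial fibration. To see this, attach the cells of $S^\star$ one at a time.

\subsection{Pruning and complete graphs.}

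Let $T^p\subset T$ be the subtree formed by the root and the paths from the tips to the root. We call $T$ {\it pruned} if $T^p=T$. Every morphism from a pruned tree to $T$ factors uniquely through the inclusion $\iota:T^p\to T$, with the same fibres. All fibres of $\iota$ equal $U$, so an $n$-operad has {\it pruning maps}
$$m_\iota(-;e,\dots,e):A_T\to A_{T^p}.$$
We call $A$ {\it pruned} if they are isomorphisms, and {\it weakly pruned} if they are weak equivalences. If $V$ has one tip, a {\it weak unit} in $A_V$ is a vertex which the pruning map sends to the component of $e$.

\begin{defin}
An $n$-operad $A$ is {\it locally constant} if it is weakly pruned and $m_\sigma(-;(u_i)):A_S\to A_T$ is a weak equivalence whenever $\sigma:T\to S$ is bijective on tips and the $u_i\in A_{T_i}$ are weak units.
\end{defin}

In a weakly pruned operad the weak units of $A_V$ form exactly one component. Hence the definition is invariant under weak equivalence. For pruned operads it is the definition of \cite{Ba10}.

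A {\it complete graph} on a finite set $I$ is a linear order on $I$ together with a label in $\{0,\dots,n-1\}$ for each pair of distinct elements. We write $i<_pj$ if $i<j$ and the label is $p$. A function $\sigma$ is a {\it map} of complete graphs if $i<_pj$ implies one of the following:
$$\sigma i=\sigma j;\qquad \sigma i<_r\sigma j\mbox{ with }r\ge p;\qquad \sigma j<_r\sigma i\mbox{ with }r>p.$$
Write $g\le g'$ if the identity of $I$ is a map $g\to g'$. The resulting posets $\K(I)$ form Berger's symmetric operad $\K$. Given $\sigma:I\to I'$, $g\in\K(I')$ and $g_s\in\K(\sigma^{-1}s)$, the composite $g(g_s)$ compares two elements of the same fibre by $g_s$, and any other two by their images in $g$. The nerve $N\K$ is an $E_n$-operad \cite{Be}, \cite[Theorem 1.2]{Sch}. Directly from the definitions, for $h\in\K(I)$,
\begin{equation}\label{dom}
h\le g(g_s)\iff \sigma\mbox{ is a map }h\to g\mbox{ and }h|_{\sigma^{-1}s}\le g_s\mbox{ for all }s.
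\end{equation}

An {\it $n$-ordinal} is a complete graph in which $i<_pj<_qk$ implies $i<_{\min(p,q)}k$. The $n$-ordinals on $I$ form the {\it Milgram poset} $J(I)\subset\K(I)$. By \cite[Sections 2 and 3]{Ba07}, the category of pruned trees is equivalent to that of $n$-ordinals. Moreover, pruned $n$-operads are the operads whose arities and multiplications are indexed by $n$-ordinals and their maps, the fibres being preimages with the induced structure.

A pruned operad $B$ thus gives a functor $T\mapsto B_T$ on each $J(I)^{op}$. It is locally constant exactly when these functors take all arrows to weak equivalences.

A symmetric operad $P$ gives a pruned $n$-operad with $\Des(P)_T=P(|T|)$. The left adjoint of $\Des$ is $\Sym$, and $\Sym(A)=\Sym(LA)$ for every $n$-operad $A$. The $(n-1)$-terminal algebras of a globular operad $A$ are the algebras of $\Sym(\lambda A)$ \cite{Ba08}.

\subsection{Cofibrant operads and classifiers.}

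The categories of $n$-operads, pruned $n$-operads and symmetric operads have right proper model structures with aritywise weak equivalences and fibrations \cite[II.4]{Q67}. Their cofibrant objects are retracts of operads which are free in each simplicial degree. The functors $L$ and $\Sym$ are left Quillen.

For globular operads we need no model structure.

\begin{defin}
A globular operad is {\it cofibrant} if it has the left lifting property with respect to all special trivial fibrations of globular operads.
\end{defin}

By base change, it is enough that special trivial fibrations onto the operad have sections. So for $n$-operads this is the usual notion. By adjunction, $\lambda$ preserves cofibrant objects. For a tree $S$ of any height, let $\gl S$ be the collection freely generated by one cell of arity $S$.

\begin{lem}\label{cof}
(i) Every globular operad $A$ receives a natural special trivial fibration $QA\to A$ with $QA$ cofibrant. If $A$ is weakly terminal, so is $QA$.

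(ii) Let $F$ be the free globular operad monad or the free $n$-operad monad. Then the bar construction $B(F,F,1)$ is cofibrant and contractible.
\end{lem}

\Proof (i) Special trivial fibrations are characterised by the right lifting property with respect to the maps $\kappa\times\gl S$. Here $\kappa$ is $\partial\Delta^q\to\Delta^q$ if $S$ has height $n$, and otherwise $\kappa$ is $\emptyset\to\Delta^q$ or the codiagonal of $\Delta^q$. Apply the small object argument to the induced maps of free operads. The last assertion follows from (\ref{base}).

(ii) Put $A=B(F,F,1)$. Its underlying collection is augmented over $1$ and has an extra degeneracy. The spaces $A_T$, $A(\sigma)$ and $\bar A(\sigma)$ inherit this structure, so they are contractible.

In simplicial degree $q$ the operad $A$ is free on $X_q=F^q1$, and the degeneracies carry $X_{q-1}$ into $X_q$. Let $\pi:Y\to A$ be a special trivial fibration, and suppose a section $s$ is defined in degrees less than $q$. It determines maps $\mathrm{sk}_{q-1}A_T\to Y_T$. For a generator $x\in(X_q)_T$, let $s(x)$ be the value of this map if $x$ is degenerate. Otherwise let $s(x)$ be a lift of $x$ with boundary $s(\partial x)$. Since $\pi$ is special, this is a map of collections, and it extends to a map of operads in degree $q$. It commutes with faces and degeneracies on generators, hence everywhere. \Q

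The free $n$-operad monad is polynomial: an element of $F(X)_T$ is uniquely either the unit or of the form $m_\sigma(x;(t_i))$ with $x\in X_S$ and $t_i\in F(X)_{T_i}$. The monads for pruned and symmetric operads are polynomial too, and the forgetful functors come from maps of polynomial monads. The theory of internal algebra classifiers \cite[Section 7]{Ba08}, \cite{BB} identifies $N\mathcal H^n$ and $N\mathbf H^n$ with the two bar constructions of Lemma \ref{cof}, and gives
\begin{equation}\label{class}
N(L\mathbf H^n)\cong L(N\mathbf H^n),\qquad N\mathbf h^n\cong\Sym(N\mathbf H^n).
\end{equation}
This is all that we use about these operads.

\section{Modules and their endomorphism operads.}

Fix a globular operad $A$. A {\it module} is a collection $X$ with a right action $X\circ A\to X$. Let $\C$ be the full simplicial category of modules on the objects $\gl S\circ A$, where $S\in\Omega_n$. By (\ref{comp}),
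$$\C(T,S)=\coprod_{\sigma:T\to S}A(\sigma).$$
Each module $X$ determines a simplicial presheaf $T\mapsto X_T$ on $\C$, which we also call $X$. By (\ref{comp}) again, a presheaf structure is exactly the part of a module structure that lies in height $n$. Consequently, for a fixed module $Y$, special module maps $X\to Y$ are the same as presheaves over $Y$. Likewise, lifting a module map along a special map is the same as lifting the map of presheaves.

Write $X^S$ for the presheaf of the module $\gl S\circ X$, so that
$$X^S_T=\coprod_{\sigma:T\to S}X(\sigma).$$
We give presheaves on $\C$ the injective simplicial model structure \cite[A.3.3]{HTT}. Its cofibrations are the monomorphisms and its weak equivalences are objectwise. Injective fibrations are in particular objectwise fibrations.

Let $A\to B$ be a map of globular operads, so that $B$ is a module. For modules $X$ and $Y$ over $B$, define a collection $H_B(X,Y)$ over $B$ by a universal property. A map $Z\to H_B(X,Y)$ is a map $Z\to B$ together with a module map $Z\circ X\to Y$ which lies over
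$$Z\circ X\to B\circ B\to B.$$
This collection exists because $-\circ X$ preserves colimits. As for any internal hom, we have the following facts.
\begin{itemize}
\item $H_B(X,X)$ is a globular operad over $B$, acting on $X$ from the left.
\item $H_B(A,Y)=Y$, and $H_B(A,A)=A$ as operads.
\item For a map $X\to Y$ over $B$, the pullback $H_B(X,X)\times_{H_B(X,Y)}H_B(Y,Y)$ is a suboperad of $H_B(X,X)\times H_B(Y,Y)$.
\end{itemize}
Suppose $Y\to B$ is special. Taking $Z=\Delta^q\times\gl S$ for trees of all heights, we see that $H_B(X,Y)\to B$ is special and that in height $n$
\begin{equation}\label{H}
H_B(X,Y)_S=B_S\times_{\Map(X^S,B)}\Map(X^S,Y).
\end{equation}
Here $\Map$ is the mapping space of presheaves on $\C$.

\begin{lem}\label{SM7}
Let $Y\to B$ be a special injective fibration.

(i) The map $H_B(X,Y)\to B$ is a special fibration.

(ii) If a map $X\to X'$ over $B$ induces weak equivalences $X^S\to X'^S$ for all $S$, then $H_B(X',Y)\to H_B(X,Y)$ is a weak equivalence. If the maps $X^S\to X'^S$ are also monomorphisms, it is a special trivial fibration.

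(iii) If $Y'\to Y$ is a special trivial injective fibration, then the induced map $H_B(X,Y')\to H_B(X,Y)$ is a special trivial fibration.
\end{lem}

\Proof Apply the simplicial model category axiom to (\ref{H}), using that all presheaves are cofibrant. This gives (i), (iii) and the second half of (ii). The first half of (ii) then follows from Ken Brown's lemma, applied to the functor $Z\mapsto B_S\times_{\Map(Z,B)}\Map(Z,Y)$ on presheaves over $B^S$. \Q

\begin{pro}\label{transfer}
Let $A$ be a cofibrant weakly terminal globular operad, and let $f:A\to B$ be a map to an $n$-operad. Suppose that $f$ factors in modules as a weak equivalence $A\to M$ followed by a special injective fibration $M\to B$. Then $E=H_B(M,M)$ is an $n$-operad, and there is a weak equivalence of operads $A\to E$ over $B$.
\end{pro}

\Proof The map $E\to B$ is special, so $E$ is an $n$-operad.

{\it Step 1: an intermediate module.} Put $B'=B\times\bar A$. Factor the special map $A\to M\times\bar A$ as
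$$A\stackrel{u}{\longrightarrow}M'\stackrel{v}{\longrightarrow}M\times\bar A,$$
where $u$ is a special monomorphism and $v$ is a special trivial injective fibration. Then $M'\to B'$ is a special injective fibration. For $\sigma:T\to S$ consider
$$A(\sigma)\longrightarrow M'(\sigma)\longrightarrow M(\sigma)\times\bar A(\sigma)\longrightarrow M(\sigma)=\prod_iM_{T_i}.$$
The second arrow is a trivial fibration by (\ref{base}). The third is a weak equivalence because $\bar A(\sigma)$ is contractible. The composite factors as $A(\sigma)\to\prod_iA_{T_i}\to\prod_iM_{T_i}$, so it is a weak equivalence. Hence $A^S\to M'^S$ is a trivial cofibration, and $M'^S\to M^S$ is a weak equivalence. In particular $u$ is a weak equivalence.

{\it Step 2: transfer along $u$.} Put $E'=H_{B'}(M',M')$. By Lemma \ref{SM7}(ii), the map $E'\to H_{B'}(A,M')=M'$ is a special trivial fibration. So is its base change
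$$A\times_{M'}E'=H_{B'}(A,A)\times_{H_{B'}(A,M')}H_{B'}(M',M')\longrightarrow A,$$
which is a map of operads. It has a section because $A$ is cofibrant. We obtain an operad map $g':A\to E'$ over $B'$ whose composite with $E'\to M'$ is $u$. Thus $g'$ is a weak equivalence.

{\it Step 3: comparison along $v$.} Consider the operad
$$G=E'\times_{H_B(M',M)}E$$
of operations on $M'$ and $M$ which are compatible with $M'\to M$. By Lemma \ref{SM7}(iii), the map
$$E'\longrightarrow H_{B'}(M',M\times\bar A)=H_B(M',M)\times\bar A$$
is a special trivial fibration. So is its base change $G\to E\times\bar A$. By Lemma \ref{SM7}(ii), the map $E\to H_B(M',M)$ is a weak equivalence. It follows that $G\to E'$ is a weak equivalence. By Lemma \ref{SM7}(i), both $G$ and $E'$ map to $B'$ by special fibrations.

{\it Step 4: lifting.} Form the fibrewise mapping path space
$$G'=G\times_{E'}\bigl((E')^{\Delta^1}\times_{(B')^{\Delta^1}}B'\bigr).$$
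It is an operad over $B'$. By Step 3, evaluation at the free end of the path is a special trivial fibration $G'\to E'$, and the projection $G'\to G$ is a weak equivalence. Lift $g'$ to $G'$. The composite
$$A\to G'\to G\to E\times\bar A\to E$$
is an operad map over $B$. Each of its arrows is a weak equivalence, the last because $\bar A_T=\bar A(T\to U)$ is contractible. \Q

\section{Removing lower cells and pruning.}

\begin{theorem}\label{prune}
(a) If $A$ is a cofibrant weakly terminal globular operad, then the unit $A\to\lambda A$ is a weak equivalence.

(b) If $A$ is a cofibrant weakly pruned $n$-operad, then the unit $A\to LA$ is a weak equivalence.
\end{theorem}

\Proof Write $\eta:A\to B$ for the unit in question. Suppose that we have found a weak equivalence $g:A\to E$ and a map $q:E\to B$ with $qg=\eta$, where $E$ is an $n$-operad in case (a) and a pruned $n$-operad in case (b). By the universal property of $\eta$ we have $g=s\eta$ for some $s:B\to E$. Then $qs\eta=\eta$, and hence $qs=1$. So $\eta$ is a retract of $g$, and is a weak equivalence. It remains to find $E$.

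In case (a), factor $\eta$ in presheaves on $\C$ as a weak equivalence $A\to M$ followed by an injective fibration $M\to B$. Regard $M$ as a module which is special over $B$, and apply Proposition \ref{transfer}.

In case (b) we choose $M$ more carefully. Let $j:\C^p\to\C$ be the inclusion of the full subcategory of pruned trees. For a pruned tree $R$, composition with $(\iota;e,\dots,e)$ is an isomorphism
$$\C(R,T^p)\cong\C(R,T).$$
Hence the right adjoint $j_*$ of the restriction $j^*$ is given by $(j_*Z)_T=Z_{T^p}$. The unit $X\to j_*j^*X$ consists of the actions of the morphisms $(\iota;e,\dots,e)$. It is therefore an isomorphism for $X=B$ and a weak equivalence for $X=A$. The functor $j^*$ preserves monomorphisms and weak equivalences, so $j_*$ preserves injective fibrations. By its formula, $j_*$ also preserves weak equivalences.

Factor $j^*\eta$ as a weak equivalence $j^*A\to Z$ followed by an injective fibration $Z\to j^*B$, and put $M=j_*Z$. Then $A\to M$ is a weak equivalence and $M\to B$ is an injective fibration. Proposition \ref{transfer} gives a weak equivalence $A\to E=H_B(M,M)$ over $B$.

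We claim that $E$ is pruned. By (\ref{H}) and adjunction,
$$E_S=B_S\times_{\Map(j^*M^S,\,j^*B)}\Map(j^*M^S,Z).$$
A simplex of $E_S$ is a simplex of $B_S$ together with compatible operations $\phi_\sigma:\prod_iM_{T_i}\to M_T$, one for each $\sigma:T\to S$. By associativity of the action of $E$ on $M$, the pruning map $E_S\to E_{S^p}$ sends $(\phi_\sigma)$ to the family $(\phi_{\iota\rho})$ indexed by $\rho:T\to S^p$. In other words, it is induced by the pruning map of $B$ and by
$$M^{S^p}\to M^S,\qquad(\rho,x)\mapsto(\iota\rho,x).$$
The first of these is an isomorphism. The second is an isomorphism on pruned trees $T$, so it becomes an isomorphism after applying $j^*$. Hence $E_S\to E_{S^p}$ is an isomorphism. \Q

\begin{cor}\label{equiv}
The inclusions
$$\{\mbox{pruned $n$-operads}\}\subset\{\mbox{weakly pruned $n$-operads}\},$$
$$\{\mbox{$n$-operads}\}\subset\{\mbox{weakly terminal globular operads}\}$$
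induce equivalences of homotopy theories.
\end{cor}

\Proof Homotopy inverses are $LQ$ and $\lambda Q$, by the natural weak equivalences $A\leftarrow QA\to LQA$ and $A\leftarrow QA\to\lambda QA$. If $A$ lies in the smaller category, the induced map $LQA\to A$ or $\lambda QA\to A$ is a natural weak equivalence within it. \Q

\begin{cor}\label{contr}
If $A$ is a cofibrant contractible globular operad, then $L\lambda A$ is a cofibrant contractible pruned $n$-operad. In particular, $N(L\mathbf H^n)$ is contractible.
\end{cor}

\Proof By (a), the cofibrant $n$-operad $\lambda A$ is contractible. It is therefore weakly pruned, and (b) applies. For the last assertion take $A=N\mathbf H^n$, and use Lemma \ref{cof} and (\ref{class}). \Q

\section{Derived symmetrisation.}

The following lemma is contained in \cite[Theorem 1.1]{Sch}, where it has a combinatorial proof. We give a short geometric one, based on the Fox--Neuwirth cells.

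\begin{lem}\label{cells}
For every $g\in\K(I)$, the poset $J_{\le g}=\{T\in J(I):T\le g\}$ is contractible.
\end{lem}

\Proof An injection $x:I\to\mathbb R^n$ defines an $n$-ordinal $T(x)$: we put $i<_pj$ if the first nonzero coordinate of $x_j-x_i$ is positive and has index $p\in\{0,\dots,n-1\}$. Let $C_g=\{x:T(x)\le g\}$. An arbitrary function $x:I\to\mathbb R^n$ belongs to $C_g$ exactly when, for each pair $i<_qj$ in $g$, the vector $v=x_j-x_i$ satisfies
\begin{equation}\label{open}
v_q>0\quad\mbox{or}\quad v_p\ne0\mbox{ for some }p<q.
\end{equation}
So $C_g$ is open, and it is nonempty.

Identify $I$ with $\{1,\dots,k\}$ by the linear order of $g$. For $m=n-1,\dots,0$ in turn, move the $m$-th coordinate of every $x_i$ linearly to $i$. During step $m$ condition (\ref{open}) persists.
\begin{itemize}
\item If $q>m$, then $v_q=j-i>0$ already.
\item If $q<m$, the coordinates involved do not move.
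\item If $q=m$, either an earlier coordinate of $v$ is nonzero and stays so, or $v_m$ is positive at both ends of the step.
\end{itemize}
Thus $C_g$ is contractible.

Give $J_{\le g}$ the topology whose open sets are the downward closed sets. The contractible sets $J_{\le T}$, for $T\le g$, form a basis. Their preimages under $x\mapsto T(x)$ are the open contractible sets $C_T$. By McCord's theorems \cite{McC}, a map which is a weak equivalence over each member of a basis is a weak equivalence, and a finite poset with this topology is weakly equivalent to its nerve. So $NJ_{\le g}\simeq C_g$. \Q

Let $X$ be a family of sets indexed by $n$-ordinals, and let $F^pX$ be the free pruned operad on it. By adjunction, $\Phi=\Sym(F^pX)$ is the free symmetric operad on $I\mapsto\coprod_{T\in J(I)}X_T$. An element $\tau\in\Phi(I)$ is an operadic tree with set of leaves $I$. Each of its vertices carries an $n$-ordinal structure $S$ on its inputs and an element of $X_S$. Let $\tau\mapsto g_\tau$ be the operad map $\Phi\to\K$ which sends $x\in X_S$ to $S$. The next lemma is a form of Batanin's description of free pruned operads \cite[Section 3]{Ba07}.

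\begin{lem}\label{free}
The unit $F^pX\to\Des(\Phi)$ identifies $(F^pX)_T$ with the set
$$F'_T=\{\tau\in\Phi(|T|):T\le g_\tau\}.$$
\end{lem}

\Proof By (\ref{dom}), $F'$ is a suboperad of $\Des(\Phi)$ containing $X$. Let $\tau\in F'_T$ be different from the unit, with root decoration $(S,x)$ and branches $\tau_s$. Let $\sigma:|T|\to|S|$ send each leaf to its branch. By (\ref{dom}), $\sigma$ is a map of $n$-ordinals and $\tau_s\in F'_{T_s}$. So $\tau=m_\sigma(x;(\tau_s))$ in $F'$.

A map $\phi$ from $X$ to a pruned operad therefore has at most one extension to $F'$. It is given recursively by $\phi(e)=e$ and $\phi(\tau)=m_\sigma(\phi x;(\phi\tau_s))$. We check that it preserves $m_\rho(\tau;(\tau'_t))$, for $\rho:T'\to T$, by induction on $\tau$. For $\tau=e$ this is the unit axiom. Otherwise let $\rho_s$ be the restriction of $\rho$ to the fibres over $s$. Then
\begin{align*}
\phi\,m_\rho(\tau;(\tau'_t))&=m_{\sigma\rho}\bigl(\phi x;(\phi\,m_{\rho_s}(\tau_s;(\tau'_t)))\bigr)\\
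&=m_{\sigma\rho}\bigl(\phi x;(m_{\rho_s}(\phi\tau_s;(\phi\tau'_t)))\bigr)=m_\rho(\phi\tau;(\phi\tau'_t)),
\end{align*}
by the induction hypothesis and associativity. Thus $F'$ is free on $X$. \Q

For a pruned operad $B$, the unit $B\to\Des\,\Sym(B)$ defines natural maps
$$\theta:\hocolim_{T\in J(I)^{op}}B_T\longrightarrow\Sym(B)(I).$$
We use the Bousfield--Kan homotopy colimit.

\begin{theorem}\label{formula}
If $B$ is a cofibrant pruned $n$-operad, then $\theta$ is a weak equivalence for every $I$.
\end{theorem}

\Proof Passing to retracts, we may assume that $B$ is free in each simplicial degree. The functor $\Sym$ is computed degreewise. So $\theta$ is the diagonal of the bisimplicial map formed by the maps $\theta$ of the discrete operads $B_q$, and it suffices to treat $B=F^pX$. By Lemma \ref{free}, $\theta$ is then the projection
$$\coprod_{\tau\in\Phi(I)}N(J_{\le g_\tau}^{op})\longrightarrow\Phi(I).$$
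This is a weak equivalence by Lemma \ref{cells}. \Q

\begin{cor}\label{En}
If $A$ is a cofibrant contractible globular operad, then $\Sym(\lambda A)$ is a cofibrant $E_n$-operad.
\end{cor}

\Proof By Corollary \ref{contr}, $W=L\lambda A$ is a cofibrant contractible pruned operad. All such operads have weakly equivalent symmetrisations, so we may choose a convenient one.

By (\ref{dom}), the nerves of the posets $\K_{\ge T}=\{g\in\K(|T|):T\le g\}$ form a pruned suboperad of $\Des(N\K)$. It is contractible, since each of these posets has a least element. Take $W$ to be a cofibrant replacement of it. We get a map $\Sym(W)\to N\K$, whose composite with $\theta$ is
$$\hocolim W_T\stackrel{\simeq}{\longrightarrow}\hocolim N\K_{\ge T}\longrightarrow N\K(I).$$
The middle term is the diagonal of the bisimplicial set of chains
$$T_0\le\dots\le T_a\le g_0\le\dots\le g_b.$$
For fixed $g_0\le\dots\le g_b$ these chains form the nerve of $J_{\le g_0}^{op}$, which is contractible. So the second arrow is a weak equivalence. By Theorem \ref{formula}, so is $\Sym(W)\to N\K$. \Q

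Corollaries \ref{contr} and \ref{En}, with (\ref{class}), prove Theorem \ref{mainA}.

Weakly equivalent operads with free symmetric group actions have equivalent homotopy theories of algebras \cite{BM}. So the $(n-1)$-terminal algebras of any cofibrant contractible globular operad have the homotopy theory of $E_n$-spaces. By Lemma \ref{cof} this applies to $N\mathcal H^n$ and $N\mathbf H^n$. All three assertions of the main theorem of \cite{Ba03} follow.

\section{Operads over $E_n$.}

Fix a cofibrant contractible pruned operad $W$, and put $\E=\Sym(W)$. By Corollary \ref{En}, $\E$ is an $E_n$-operad. The operad $W$ is homotopy terminal, so operads over $W$ have the same homotopy theory as all operads. Symmetrisation is a left Quillen functor from $n$-operads over $W$, pruned or not, to symmetric operads over $\E$. Its right adjoint is given by
$$R(P)_T=W_T\times_{\E(|T|)}P(|T|).$$
When $P\to\E$ is a fibration, $R(P)_T$ is a homotopy fibre of $P(|T|)\to\E(|T|)$. The precise form of Theorem \ref{mainB} is as follows.

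\begin{theorem}\label{over}
Consider this adjunction either for all $n$-operads or for pruned $n$-operads. The derived counit is always a weak equivalence. The derived unit at $A$ is a weak equivalence if and only if $A$ is locally constant.
\end{theorem}

\Proof We begin with pruned operads. All homotopy colimits are over $J(I)^{op}$.

Let $P\to\E$ be a fibration. The maps in the diagram $T\mapsto W_T$ are weak equivalences over $\E(I)$. They remain so after base change along $P(I)\to\E(I)$. Hence $R(P)$ is locally constant, which proves the ``only if'' assertion.

Let $B\to R(P)$ be a cofibrant replacement. The composite of $\theta$ with the derived counit $\Sym(B)(I)\to P(I)$ is
$$\hocolim B_T\longrightarrow\hocolim R(P)_T=(\hocolim W_T)\times_{\E(I)}P(I)\longrightarrow P(I).$$
The first arrow is a weak equivalence. The second is the base change of $\theta:\hocolim W_T\to\E(I)$ along a fibration, so it is a weak equivalence by Theorem \ref{formula}. By the same theorem for $B$, the derived counit is a weak equivalence.

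Now let $B$ be a cofibrant locally constant pruned operad over $W$. For $T\in J(I)$ consider the diagram
$$\begin{array}{ccccc}
B_T&\longrightarrow&\hocolim B&\stackrel{\theta}{\longrightarrow}&\Sym(B)(I)\\
\downarrow&&\downarrow&&\downarrow\\
W_T&\longrightarrow&\hocolim W&\stackrel{\theta}{\longrightarrow}&\E(I).
\end{array}$$
If all arrows of a diagram of spaces are weak equivalences, then each of its values is the homotopy fibre of the projection from its homotopy colimit to the nerve of the indexing category. This is the lemma behind Quillen's Theorem B \cite{Q73}. Applied to $B$ and to $W$, it shows that the left square is homotopy cartesian. The right square is homotopy cartesian by Theorem \ref{formula}. Hence so is the rectangle, and this says that the derived unit at $B$ is a weak equivalence.

For arbitrary $n$-operads, the derived adjunction is the composite of the one just treated with the derived adjunction between $L$ and the inclusion. By Theorem \ref{prune}(b), the counit of the latter is a weak equivalence, and its unit is a weak equivalence exactly at the weakly pruned operads. Local constancy is invariant under weak equivalence, so the theorem follows. \Q

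\begin{cor}
Every symmetric operad $P$ over $\E$ is homotopically freely generated by its $n$-operad of homotopy fibres. That is, for every symmetric operad $C$ there is a natural equivalence of derived mapping spaces
$$\Map(P,C)\simeq\Map(\mathbb R R(P),\Des\,C).$$
\end{cor}

\Proof The derived symmetrisation of $\mathbb R R(P)$ is $P$. \Q

For $P=\E$ this is the statement of \cite[Section 4]{Ba03} that an $E_n$-operad is homotopically freely generated by an internal $n$-operad.

\Remark The map to $\E$ cannot be forgotten. The homotopy theory of contractible $n$-operads is trivial, whereas a reflection of the cube is a self-equivalence of the little $n$-cube operad which is not homotopic to the identity. So the equivalence between contractible $n$-operads and $E_n$-operads stated in \cite[Section 3]{Ba03} must be read as an equivalence with $E_n$-operads equipped with a weak equivalence to $\E$.

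\section{Arbitrary coefficients.}\label{coeff}

Let $\mathcal O\to\mathcal P\to\mathcal S$ be the coloured operads in sets whose algebras are $n$-operads, pruned $n$-operads and symmetric operads. They come from polynomial monads, so their symmetric groups act freely. Hence the homotopy theories of their simplicial algebras are the $\infty$-categories of their algebras in spaces, compatibly with restriction \cite[Section 7]{PS}.

For a symmetric monoidal $\infty$-category $V$, an {\it $n$-operad in $V$} is an $\mathcal O$-algebra, and a {\it pruned} one is a $\mathcal P$-algebra. Pruning maps are unary operations of $\mathcal O$, and bijective maps of $n$-ordinals are unary operations of $\mathcal P$. An $\mathcal O$-algebra which inverts the former is {\it weakly pruned}, and a $\mathcal P$-algebra which inverts the latter is {\it locally constant}.

The $\mathcal S$-algebra $\E$ is a functor from $\mathcal S^\otimes$ to spaces which satisfies the Segal condition. Its left fibration is an $\infty$-operad $\E^+$ over $\mathcal S$ \cite[2.4.2]{HA}. This is the plus construction of Baez and Dolan \cite{BD}, applied to $\E$. The colours of $\E^+$ are the points of the spaces $\E(k)$. An $\E^+$-algebra in $V$ assigns an object $M(x)$ to each operation $x$ of $\E$, with coherent equivariant multiplications
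$$M(x)\otimes M(y_1)\otimes\dots\otimes M(y_k)\longrightarrow M(x(y_1,\dots,y_k)).$$
By straightening, the $\E^+$-algebras in spaces are the symmetric operads over $\E$. The map $1\simeq W\to\Des(\E)$ lifts $\mathcal P\to\mathcal S$ to a map $\mathcal P\to\E^+$. Restriction along this lift takes fibres, so it is the derived functor of $R$.

\begin{theorem}
For every symmetric monoidal $\infty$-category $V$, restriction along $\mathcal O\to\mathcal P\to\E^+$ identifies
\begin{itemize}
\item pruned $n$-operads in $V$ with weakly pruned $n$-operads in $V$;
\item $\E^+$-algebras in $V$ with locally constant pruned $n$-operads in $V$.
\end{itemize}
\end{theorem}

\Proof We use a standard reduction to spaces; compare \cite{CC}. Let $f:\mathcal A\to\mathcal B$ be either of the two maps, and let $\Gamma$ be the corresponding set of unary operations of $\mathcal A$. The map $f$ inverts $\Gamma$: pruning maps become identities in $\mathcal P$, and all unary operations of $\E^+$ are invertible. So $f$ induces a map $\bar f:\mathcal A[\Gamma^{-1}]\to\mathcal B$ from the localised $\infty$-operad. The algebras of $\mathcal A[\Gamma^{-1}]$ in $V$ form the full subcategory of $\mathcal A$-algebras which invert $\Gamma$. It therefore suffices to show that $\bar f$ is an equivalence.

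The map $\bar f$ is essentially surjective. This is clear for $\mathcal O\to\mathcal P$. For $\mathcal P\to\E^+$, Theorem \ref{formula} shows that every component of $\E(k)$ meets the image of some $W_T$ up to a permutation, and permutations are invertible unary operations of $\mathcal S$.

By Corollary \ref{equiv} and Theorem \ref{over}, $\bar f^*$ is an equivalence on algebras in spaces. So the unit of its adjunction is an equivalence. Evaluate this unit on the free algebra with one generator of each of the colours $c_1,\dots,c_m$. By \cite[3.1.3]{HA}, the value of this algebra at a colour $c$ is
$$\coprod_{r_1,\dots,r_m\ge0}\mathrm{Mul}(c_1^{r_1},\dots,c_m^{r_m};c)_{h(\Sigma_{r_1}\times\dots\times\Sigma_{r_m})}.$$
The unit maps each summand, by $\bar f$, to the corresponding summand for $\mathcal B$. The summand with $r_1=\dots=r_m=1$ shows that $\bar f$ is an equivalence on $\mathrm{Mul}(c_1,\dots,c_m;c)$. Thus $\bar f$ is fully faithful. \Q

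\end{document}
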